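\documentclass[a4paper,12pt]{amsart}
\usepackage[margin=2.5cm]{geometry}
\usepackage{amssymb}
\numberwithin{equation}{section}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{nota}[thm]{Notation}
\newtheorem{ass}[thm]{Assumption}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\bA}{\mathbf{A}}
\newcommand{\bB}{\mathbf{B}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\cZ}{\mathcal{Z}}
\newcommand{\rd}{\,\mathrm{d}}
\newcommand{\re}{\mathrm{e}}
\DeclareMathOperator{\Dom}{Dom}
\DeclareMathOperator{\Ran}{Ran}
\DeclareMathOperator{\Hess}{Hess}

\title[Magnetic Laplacian with crossing zero lines]{On the eigenvalues of the
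magnetic Laplacian with crossing zero lines: an elementary proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We consider the semiclassical Neumann magnetic Laplacian in a bounded planar
domain, for a field whose zero lines cross. Dauge, Miqueu and Raymond proved that
its low lying eigenvalues are of order $h^{3/2}$ and have complete expansions in
powers of $h^{1/4}$. We give a short, self-contained proof of this theorem,
multiple eigenvalues included. It rests on one inequality, obtained by
transporting a function around small triangles and averaging over their width.
The same inequality gives the discreteness of the model spectrum and the decay of
the eigenfunctions. No analysis near the zero lines or near the boundary is needed.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{The operator}
Let $\Omega\subset\R^2$ be a smooth bounded open set and
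$\bA\in C^\infty(\overline\Omega,\R^2)$. For $h>0$, the Neumann magnetic Laplacian
$\cP_h=(-ih\nabla+\bA)^2$ is the self-adjoint operator defined by the form
\[
  \cQ_h(u)=\int_\Omega|(-ih\nabla+\bA)u|^2\rd x,\qquad u\in H^1(\Omega).
\]
We write $\lambda_1(h)\le\lambda_2(h)\le\dots$ for its eigenvalues, repeated
according to multiplicity, and $\bB=\partial_2A_1-\partial_1A_2$ for the magnetic
field.

\subsection{Context}

\subsubsection{Earlier work}
Fields vanishing to first order along a curve were studied by Montgomery
\cite{Mo} and, with the Neumann condition, by Pan \& Kwek \cite{PK} and Miqueu
\cite{Mi}. Isolated zeros were treated by Helffer \& Mohamed \cite{HM96}. The case
of crossing zero lines is due to Dauge, Miqueu \& Raymond \cite{DMR}. Their proof
splits $\Omega$ into three zones and covers one of them by small discs of two
kinds. It takes the lower bounds along the zero lines and the boundary from
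\cite{Mi}, and the discreteness of the model spectrum from \cite{HM88}. For
multiple eigenvalues it refers to the literature.

Two later works deal with general fields vanishing to finite order. Marinescu \&
Savale \cite{MS} obtain eigenvalue expansions on closed manifolds, in an approach
based on sub-Riemannian heat kernels. Shen \cite{Sh} proves a weighted lower bound
for the Neumann form, by means of a flux estimate on squares, doubling properties
of $|\bB|$ and the Fefferman--Phong uncertainty principle. His asymptotic formula
concerns the first eigenvalue, with a remainder $\cO(h^{19/12})$ in our situation.

The purpose of this paper is to prove the theorem of \cite{DMR} without any of
these tools.

\subsubsection{Crossing points and model operator}

\begin{ass}\label{ass}
The set $\Sigma=\{x\in\overline\Omega:\ \bB(x)=0,\ \nabla\bB(x)=0\}$ is a
non-empty finite subset of $\Omega$, and $\Hess\bB$ is invertible at each of its
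points.
\end{ass}

In \cite{DMR} it is also required that these Hessians be indefinite, that the zero
set of $\bB$ be transverse to $\partial\Omega$, and that $\Omega$ be simply
connected. We shall not need these conditions.

At $x_0\in\Sigma$, the Taylor polynomial of degree $2$ of $\bA$ has zero curl, so
it is the gradient of a polynomial. Cut these polynomials off near the points of
$\Sigma$ and subtract the gradient of their sum from $\bA$. This change of gauge
affects none of the statements below. Thus we assume from now on that the Taylor
series of $\bA$ at each $x_0\in\Sigma$ has the form
\[
  \bA(x_0+y)\sim\sum_{j\ge0}\bA_j(x_0,y),\qquad
  \bA_j\ \text{homogeneous of degree $3+j$ in $y$}.
\]

\begin{nota}
Let $\delta(x)$ be the distance from $x$ to $\Sigma$. On the disjoint union of
planes $\Sigma\times\R^2$, let $\cL_0=(-i\nabla_y+\bA_0)^2$ be the operator
defined by the form $q_0(v)=\|(-i\nabla+\bA_0)v\|^2$ on
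$\{v\in L^2:(-i\nabla+\bA_0)v\in L^2\}$. Its spectrum is discrete (Corollary
\ref{cor:compact}). We denote its eigenvalues, with multiplicity, by
$\Lambda_1^{\bB}\le\Lambda_2^{\bB}\le\dots$
\end{nota}

These are the numbers $\Lambda^{\bB}_n$ of \cite{DMR}. Indeed, suppose that
$\frac12\Hess\bB(x_0)$ has eigenvalues $\alpha,\beta$ of opposite signs, with
$|\alpha|\le|\beta|$. A rotation, a change of gauge, a dilation and possibly a
complex conjugation turn the component of $\cL_0$ at $x_0$ into
\[
  |\beta|^{1/2}\Big[\Big(D_\sigma-\frac{\tau^3}{3}+\varepsilon^2\sigma^2\tau\Big)^2
  +D_\tau^2\Big],\qquad \varepsilon^2=|\alpha/\beta|,\quad D=-i\partial .
\]

\subsection{Semiclassical results}
Assumption \ref{ass} is in force throughout.

\subsubsection{Energy away from the crossings and Agmon estimates}
Everything will be deduced from the following inequality.

\begin{thm}\label{thm:tail}
There exist $K,R_0>0$ such that, for all $h\in(0,1]$, $R\ge R_0$ and
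$u\in H^1(\Omega)$,
\[
  \int_{\{\delta\ge Rh^{1/4}\}}|u|^2\rd x\le K R^{-2/3}\,h^{-3/2}\cQ_h(u).
\]
\end{thm}

This is a weak form of the weighted inequality of \cite{Sh}, and our contribution
is its proof. Stokes' formula and an average over loops were used for constant
fields by Nguyen \& Van Schaftingen \cite[Section 5]{NVS}. What we add is a choice
of loops suited to vanishing fields. When an isosceles triangle is widened, its
centroid stays fixed, so the flux of an affine field through it is \emph{linear}
in the width. Moreover, such triangles fit in $\Omega$ up to the boundary.

The next statement contains \cite[Theorem 1.7]{DMR} and allows the endpoint
$d=\frac14$.

\begin{thm}\label{thm:agmon}
For every $L>0$ there is $C>0$ such that, for all $h\in(0,1]$, all
$d\in[0,\frac14]$ and every eigenfunction $\psi$ of $\cP_h$ with eigenvalue at
most $Lh^{3/2}$,
\[
  \|\re^{\delta/h^d}\psi\|^2+h^{-3/2}\cQ_h(\re^{\delta/h^d}\psi)\le C\|\psi\|^2 .
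\]
\end{thm}

\subsubsection{Expansion of the eigenvalues}
Here is the main result, \cite[Theorems 1.8 and 3.6]{DMR}.

\begin{thm}\label{thm:main}
For every $n\ge1$ there are real numbers $(\Lambda^{\bB}_{n,m})_{m\ge0}$, with
$\Lambda^{\bB}_{n,0}=\Lambda^{\bB}_n$, such that for every $M\ge0$, as $h\to0$,
\[
  \lambda_n(h)=h^{3/2}\sum_{m=0}^M\Lambda^{\bB}_{n,m}\,h^{m/4}
  +\cO\big(h^{3/2+(M+1)/4}\big).
\]
In particular, $\lambda_n(h)=h^{3/2}\Lambda_n^{\bB}+\cO(h^{7/4})$.
\end{thm}

Besides basic facts on Sobolev spaces and self-adjoint operators, the only result
that we quote is the following theorem of Rellich on matrices
\cite[Chapter II, Theorem 6.1]{Ka}. It is needed only when $M\ge1$.
\begin{quote}
\emph{If a Hermitian matrix depends analytically on a real parameter near $0$,
then its eigenvalues, with multiplicity, can be labelled so as to be analytic
near $0$.}
\end{quote}

\subsection{Plan of the paper}
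Theorems \ref{thm:tail} and \ref{thm:agmon} are proved in Section \ref{sec:2}, and
Theorem \ref{thm:main} in Section \ref{sec:3}. Section \ref{sec:4} is not part of
these proofs. There we recover the localized energy bound of \cite{DMR} and
comment on the sign of the coefficients. The small angle limit, also studied in
\cite{DMR}, is a separate question that we do not consider.

\section{Lower bound and exponential decay}\label{sec:2}

We treat $\cP_h$ and $\cL_0$ at the same time.

\begin{nota}
In this section, either $U=\Omega$ and $h\in(0,1]$, or $U=\Sigma\times\R^2$ and
$h=1$. In the second case, $\bA$ stands for $\bA_0$, $\bB$ for its field, and
$\delta$ for $|y|$. We set
\[
  \eta=h^{1/4},\qquad \rho=\delta/\eta,\qquad
  q(u)=h^{-3/2}\|(-ih\nabla+\bA)u\|^2=\|(-i\eta\nabla+\eta^{-3}\bA)u\|^2 .
\]
The operator $H$ defined by $q$ is $h^{-3/2}\cP_h$ in the first case and $\cL_0$
in the second. Constants never depend on $h$.
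\end{nota}

In both cases $\eta|\nabla\rho|\le1$ and, for some $c>0$,
\begin{equation}\label{eq:hyp}
  \sup_U|\Hess\bB|<\infty,\qquad |\bB|+|\nabla\bB|\ge c\,\delta\quad\text{on }U.
\end{equation}
The last inequality holds near $\Sigma$, and on the whole of $\Sigma\times\R^2$,
because the Hessians are invertible. On the rest of $\overline\Omega$ it holds by
compactness.

\subsection{Transport around triangles}
For $U=\Omega$, the following proposition is Theorem \ref{thm:tail}.

\begin{prop}\label{prop:tail}
There exist $K,R_0>0$ such that, for all $R\ge R_0$ and $u\in\Dom(q)$,
\begin{equation}\label{eq:tail}
  \int_{\{\rho\ge R\}}|u|^2\rd x\le KR^{-2/3}\,q(u).
\end{equation}
\end{prop}

\begin{proof}
By density we may assume that $u$ is smooth. Let $G=|(-ih\nabla+\bA)u|$, extended
by $0$ outside $U$.

\medskip\noindent\emph{i) One triangle.}
Let $T\subset U$ be a closed triangle with a vertex at $x$, and let $\gamma$
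parametrize $\partial T$ by arc length, starting from $x$. The derivative of
\[
  s\longmapsto u(\gamma(s))\exp\Big(\frac ih\int_0^s\bA(\gamma)\cdot\gamma'\Big)
\]
has modulus at most $h^{-1}G(\gamma(s))$. Going once around $\partial T$ and using
Stokes' formula, we get
\begin{equation}\label{eq:loop}
  \Big|\exp\Big(\frac ih\int_T\bB\Big)-1\Big|\,|u(x)|
  \le\frac1h\int_{\partial T}G\rd s .
\end{equation}

\medskip\noindent\emph{ii) A family of triangles.}
The set $U$ has the cone property: for each $x\in U$ there is a convex open sector
$\mathcal C_x$ with vertex $0$, of fixed radius $\ell$ and fixed aperture, such
that $x+\mathcal C_x\subset U$. This sector contains a disc of fixed radius
$3\kappa$. Let $\cZ_x$ consist of the four corners of a cell of the lattice
$\kappa\mathbb Z^2$ containing the center of this disc. All the sets $\cZ_x$ lie in
the finite set $\cZ=\{b\in\kappa\mathbb Z^2:0<|b|<\ell\}$.

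Let $r\in(0,1]$, to be chosen below. For $b\in\cZ$ and $t\in(0,1]$, let $T_{b,t}$
be the triangle with vertices
\[
  0\quad\text{and}\quad r\big(b\pm t\kappa\, b^\perp/|b|\big).
\]
Its area is $t\kappa|b|r^2$, its centroid is $\frac23rb$, and its perimeter is at
most $Cr$. If $b\in\cZ_x$, the points $b\pm t\kappa b^\perp/|b|$ are in the disc,
since $\sqrt2+1<3$. By convexity we then have $x+T_{b,t}\subset U$.

The mean of an affine function over a triangle is its value at the centroid. Hence,
for $b\in\cZ_x$, Taylor's formula and \eqref{eq:hyp} give
\begin{equation}\label{eq:flux}
  \Big|\frac1h\int_{x+T_{b,t}}\bB-t\,\theta_b(x)\Big|\le C_1\frac{r^4}{h},\qquad
  \theta_b(x):=\frac{\kappa|b|r^2}{h}\Big(\bB(x)+\frac23\,r\,b\cdot\nabla\bB(x)\Big).
\end{equation}
An affine function is determined by its values at the corners of a square, and
there are only finitely many sets $\cZ_x$. So there is $c'>0$ such that
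$\max_{b\in\cZ_x}|p+b\cdot w|\ge c'(|p|+|w|)$ for all $x\in U$, $p\in\R$ and
$w\in\R^2$. With \eqref{eq:hyp} and $r\le1$, this yields a constant $c_1>0$ such
that
\begin{equation}\label{eq:theta}
  \max_{b\in\cZ_x}|\theta_b(x)|\ge c_1\frac{r^3\delta(x)}{h}
  =c_1\Big(\frac r\eta\Big)^3\rho(x).
\end{equation}

\medskip\noindent\emph{iii) Average over the width.}
Take $r=\eta\,\big(2/(c_1R)\big)^{1/3}$. If $R_0$ is large enough, then $r\le1$ and
$C_1r^4/h\le\frac12$. Let $\rho(x)\ge R$. By \eqref{eq:theta} there is $b\in\cZ_x$
for which $\theta=\theta_b(x)$ satisfies $|\theta|\ge2$, and therefore
\[
  \int_0^1|\re^{it\theta}-1|^2\rd t=2-2\,\frac{\sin\theta}{\theta}\ge1 .
\]
Apply \eqref{eq:loop} to $T=x+T_{b,t}$. By \eqref{eq:flux}, the factor in front of
$|u(x)|$ has norm at least $\frac12$ in $L^2((0,1),\mathrm dt)$. The
Cauchy--Schwarz inequality on $\partial T$ then gives
\[
  |u(x)|^2\le\frac{Cr}{h^2}\sum_{b\in\cZ}\int_0^1\int_{\partial T_{b,t}}
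  G(x+z)^2\rd s(z)\rd t\qquad\text{whenever }\rho(x)\ge R.
\]
We integrate in $x$. By Fubini's theorem and translation invariance,
\[
  \int_{\{\rho\ge R\}}|u|^2\rd x\le\frac{Cr^2}{h^2}\,\|G\|^2
  =C\Big(\frac r\eta\Big)^2q(u),
\]
which is \eqref{eq:tail}.
\end{proof}

\begin{cor}\label{cor:compact}
The operator $\cL_0$ has compact resolvent.
\end{cor}

\begin{proof}
A set that is bounded in the form norm is bounded in $H^1$ of every disc, and it
has uniformly small tails by \eqref{eq:tail}. Hence it is relatively compact in
$L^2$.
\end{proof}

\subsection{Weighted estimates}
We now insert \eqref{eq:tail} in Agmon's classical argument \cite{Ag}.

\begin{lem}\label{lem:agmon}
For every $L>0$ there is $C>0$ with the following property. If
$\lambda,\gamma\in[0,L]$, $u\in\Dom(H)$ and $f=(H-\lambda)u$ satisfies
$\re^{\gamma\rho}f\in L^2$, then
\[
  \|\re^{\gamma\rho}u\|^2+q(\re^{\gamma\rho}u)
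  \le C\big(\|u\|^2+\|\re^{\gamma\rho}f\|^2\big).
\]
\end{lem}

\begin{proof}
For $k>0$, let $\Phi=\gamma\min(\rho,k)$ and $w=\re^\Phi u$. Testing the equation
against $\re^{2\Phi}u$ and taking real parts, we find
\[
  q(w)=\lambda\|w\|^2+\eta^2\|w\nabla\Phi\|^2
  +\operatorname{Re}\langle\re^\Phi f,w\rangle
  \le(L+L^2+1)\|w\|^2+\|\re^{\gamma\rho}f\|^2 .
\]
On the other hand, \eqref{eq:tail} gives
$\|w\|^2\le\re^{2LR}\|u\|^2+KR^{-2/3}q(w)$. Fix $R\ge R_0$ such that
$(L+L^2+1)KR^{-2/3}\le\frac12$. The two inequalities then bound $\|w\|^2+q(w)$ as
required, uniformly in $k$. We conclude by Fatou's lemma as $k\to\infty$.
\end{proof}

Theorem \ref{thm:agmon} is the case $U=\Omega$, $f=0$, $\gamma=h^{1/4-d}\le1$.

For the model operator, introduce the spaces
\[
  \cF=\{f:\ \re^{\gamma|y|}f\in L^2(\Sigma\times\R^2)\text{ for all }\gamma>0\},
  \qquad \cE=\{v\in\Dom(\cL_0):\ v,\,\partial_1v,\,\partial_2v\in\cF\}.
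\]
Since $\cF$ is stable under multiplication by polynomials, Lemma \ref{lem:agmon}
shows that, for $\Lambda\ge0$,
\begin{equation}\label{eq:reg}
  v\in\Dom(\cL_0)\ \text{ and }\ (\cL_0-\Lambda)v\in\cF
  \quad\Longrightarrow\quad v\in\cE .
\end{equation}

\section{Asymptotics of the eigenvalues}\label{sec:3}

We follow the scheme of the harmonic approximation \cite{Si,HS}: a rough
comparison counts the eigenvalues, and quasimodes then locate them.

\subsection{Rescaling}
Let $\eta=h^{1/4}$, $q_\eta=h^{-3/2}\cQ_h$, $H_\eta=h^{-3/2}\cP_h$ and
$\mu_n(\eta)=h^{-3/2}\lambda_n(h)$. Fix $r_0>0$ such that the closed discs of
radius $r_0$ centered on $\Sigma$ are disjoint and contained in $\Omega$. Fix also
a smooth function $\chi:[0,\infty)\to[0,1]$, equal to $1$ on $[0,\frac12]$ and
supported in $[0,1)$.

We identify a function $u$ on $\Omega$ supported in $\{\delta<r_0\}$ with the
function $(x_0,y)\mapsto\eta\,u(x_0+\eta y)$ on $\Sigma\times\{|y|<r_0/\eta\}$,
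extended by zero. This preserves the $L^2$ norm and turns $\rho$ into $|y|$. It
turns $H_\eta$ into $(-i\nabla+\bA^\eta)^2$, where
$\bA^\eta=\eta^{-3}\bA(x_0+\eta y)$. By Taylor's formula,
\begin{equation}\label{eq:taylor}
  \Big|\partial^\alpha\Big(\bA^\eta-\sum_{j=0}^M\eta^j\bA_j\Big)\Big|
  \le C_M\,\eta^{M+1}|y|^{M+4-|\alpha|},\qquad|\alpha|\le1,\quad|y|<r_0/\eta .
\end{equation}
In particular, if $u\in H^1$ is supported in $\{\rho\le R\}$ with $R<r_0/\eta$,
then
\begin{equation}\label{eq:compare}
  \big|q_\eta(u)^{1/2}-q_0(u)^{1/2}\big|\le C\eta R^4\|u\| .
\end{equation}

\subsection{Convergence of the eigenvalues}

\begin{lem}\label{lem:conv}
For every $n\ge1$, we have $\mu_n(\eta)\to\Lambda_n^{\bB}$ as $\eta\to0$.
\end{lem}

\begin{proof}
Let $q$ be one of the two forms $q_0$, $q_\eta$, and let $q'$ be the other. Call
$\nu$ and $\nu'$ their $n$-th eigenvalues. Take $R=\eta^{-1/5}$, with $\eta$ small.
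For $u$ in the span of the first $n$ eigenfunctions of $q$, set
$\tilde u=\chi(\rho/R)u$. By \eqref{eq:tail}, the Leibniz rule and
\eqref{eq:compare},
\[
  \|\tilde u\|^2\ge(1-CR^{-2/3}\nu)\|u\|^2,\qquad
  q'(\tilde u)^{1/2}\le\big(\nu^{1/2}+CR^{-1}+C\eta R^4\big)\|u\| .
\]
The min-max principle gives
\[
  \nu'\le\frac{(\nu^{1/2}+C\eta^{1/5})^2}{1-C\eta^{2/15}\nu}
\]
as soon as the denominator is positive. The choice $q=q_0$ yields
$\limsup\mu_n(\eta)\le\Lambda_n^{\bB}$. In particular $\mu_n(\eta)$ stays bounded,
so the choice $q=q_\eta$ yields $\Lambda_n^{\bB}\le\liminf\mu_n(\eta)$.
\end{proof}

\subsection{Quasimodes}
Fix $M\ge0$ and an eigenvalue $\Lambda$ of $\cL_0$. Let $E$ be its eigenspace and
$\Pi_E$ the orthogonal projection on $E$. By \eqref{eq:reg}, $E\subset\cE$. We
construct quasimodes for the whole of $E$ at once, by Bloch's recursion \cite{Bl}.
The remainders below are measured in the norm of linear maps from $E$ to $L^2$.

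\begin{lem}\label{lem:quasi}
There exist Hermitian operators $N(\eta)$ on $E$, analytic in $\eta$ near $0$, with
$N(0)=\Lambda\,\mathrm{Id}$, and, for small $\eta>0$, linear maps
$Z_\eta:E\to\Dom(H_\eta)$ such that
\begin{equation}\label{eq:quasi}
  Z_\eta^*Z_\eta=\mathrm{Id}+\cO(\eta^{M+1}),\qquad
  H_\eta Z_\eta=Z_\eta N(\eta)+\cO(\eta^{M+1}).
\end{equation}
\end{lem}

\begin{proof}
Write
\[
  \cL(\eta)=\Big(-i\nabla+\sum_{j=0}^M\eta^j\bA_j\Big)^2=\sum_{j=0}^{2M}\eta^j\cL_j .
\]
For $j\ge1$, $\cL_j$ is a formally self-adjoint operator of order at most one with
polynomial coefficients. So it maps $\cE$ into $\cF$ and is symmetric on $\cE$.

Let $V_0:E\to\cE$ be the inclusion and $S_0=\Lambda\,\mathrm{Id}_E$. For
$m=1,\dots,M$, define successively $F_m:E\to\cF$, $S_m:E\to E$ and $V_m:E\to\cE$ by
\begin{gather*}
  F_m=\sum_{j=1}^m\cL_jV_{m-j}-\sum_{j=1}^{m-1}V_{m-j}S_j,\\
  S_m=\Pi_EF_m,\qquad V_m=-(\cL_0-\Lambda)^{-1}(1-\Pi_E)F_m .
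\end{gather*}
The inverse is taken on $E^\perp$, and $V_m$ has values in $\cE$ by
\eqref{eq:reg}. These definitions give
$\sum_{j=0}^m\cL_jV_{m-j}=\sum_{j=0}^mV_{m-j}S_j$ for $0\le m\le M$. Hence
$V=\sum_{m=0}^M\eta^mV_m$ and $S=\sum_{m=0}^M\eta^mS_m$ satisfy
\begin{equation}\label{eq:bloch}
  \cL(\eta)V=VS+\cO(\eta^{M+1}).
\end{equation}
The operator $V^*V$ is polynomial in $\eta$ and equals $\mathrm{Id}$ at $\eta=0$.
For small real $\eta$ we may therefore set
\[
  W=V(V^*V)^{-1/2},\qquad N(\eta)=W^*\cL(\eta)W .
\]
Then $N(\eta)$ is Hermitian and analytic, and $N(0)=\Lambda\,\mathrm{Id}$. The map
$W$ is an isometry and $WW^*$ is the orthogonal projection on $\Ran V$. Multiplying
\eqref{eq:bloch} by $1-WW^*$ on the left and by $(V^*V)^{-1/2}$ on the right, we get
\[
  \cL(\eta)W=WN(\eta)+\cO(\eta^{M+1}).
\]
Finally, let $Z_\eta=\chi_\eta W$, with $\chi_\eta=\chi(\eta|y|/r_0)$. The elements
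of $\cE$ are locally in $H^2$, so $Z_\eta$ has values in $\Dom(H_\eta)$. For each
$v\in\cE$ we have
\[
  \|(1-\chi_\eta)v\|+\|H_\eta(\chi_\eta v)-\chi_\eta\cL(\eta)v\|=\cO(\eta^{M+1}).
\]
Indeed, by \eqref{eq:taylor}, $H_\eta-\cL(\eta)$ is a first order operator whose
coefficients on the support of $\chi_\eta$ are bounded by $\eta^{M+1}$ times a
fixed polynomial in $|y|$. The terms due to the cutoff involve only $v$ and
$\nabla v$ on $\{|y|\ge r_0/(2\eta)\}$, and they are exponentially small. Since
$\Ran W$ lies in a fixed finite dimensional subspace of $\cE$, \eqref{eq:quasi}
follows.
\end{proof}

For $M=0$ the recursion is empty: $N(\eta)=\Lambda\,\mathrm{Id}$, and $Z_\eta$
merely cuts off the model eigenfunctions.

\subsection{Proof of Theorem \ref{thm:main}}
Let $p+1,\dots,p+k$ be the indices $n$ for which $\Lambda^{\bB}_n=\Lambda$, so that
$k=\dim E$. Let $2g$ be the distance from $\Lambda$ to the rest of the spectrum of
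$\cL_0$, and let $\Pi$ be the spectral projection of $H_\eta$ on
$[\Lambda-g,\Lambda+g]$. By Lemma \ref{lem:conv}, for small $\eta$, the eigenvalues
of $H_\eta$ in this interval are exactly $\mu_{p+1}(\eta),\dots,\mu_{p+k}(\eta)$.

Let $\nu_1(\eta)\le\dots\le\nu_k(\eta)$ be the eigenvalues of $N(\eta)$, with
orthonormal eigenvectors $e_j$. Since $\nu_j(\eta)\to\Lambda$, the spectral theorem
and \eqref{eq:quasi} give, for small $\eta$,
\[
  \|(1-\Pi)Z_\eta e_j\|\le\frac2g\,\|(H_\eta-\nu_j(\eta))Z_\eta e_j\|
  =\cO(\eta^{M+1}).
\]
As $\Pi$ commutes with $H_\eta$, both relations \eqref{eq:quasi} remain true with
$Y=\Pi Z_\eta$ in place of $Z_\eta$. Thus $Y$ is a bijection from $E$ onto the
$k$-dimensional space $\Ran\Pi$ and, uniformly in $e\in E\setminus\{0\}$,
\[
  \frac{\langle H_\eta Ye,Ye\rangle}{\|Ye\|^2}
  =\frac{\langle N(\eta)e,e\rangle}{\|e\|^2}+\cO(\eta^{M+1}).
\]
The min-max principle in these two spaces yields
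\[
  \mu_{p+j}(\eta)=\nu_j(\eta)+\cO(\eta^{M+1}),\qquad j=1,\dots,k .
\]
By Rellich's theorem, the eigenvalues of $N(\eta)$ are given by $k$ functions
analytic near $0$. Any two of them are either identical or do not meet on some
interval $(0,\eta_0)$. So each $\nu_j$ agrees with one of them for small
$\eta\ge0$. Its Taylor expansion, whose constant term is $\Lambda$, gives the
expansion of $\lambda_{p+j}(h)=h^{3/2}\mu_{p+j}(h^{1/4})$ to order $M$. By
uniqueness of asymptotic expansions, the coefficients do not depend on $M$. Since
$\Lambda$ was an arbitrary eigenvalue of $\cL_0$, the theorem is proved. \qed

\section{Complements}\label{sec:4}

\subsection{Localized energy bound}
We did not need \cite[Theorem 1.6]{DMR}, but it follows quickly from
\eqref{eq:tail}.

\begin{cor}
Let $d\in(\frac3{16},\frac14)$. There exist $c,C>0$ such that, for small $h$ and all
$u\in H^1(\Omega)$,
\[
  \cQ_h(u)\ge\big(\Lambda_1^{\bB}h^{3/2}-Ch^{\min\{2-2d,\,3/4+4d\}}\big)
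  \int_{\{\delta\le h^d\}}|u|^2\rd x
  +c\,h^{4/3+2d/3}\int_{\{\delta>h^d\}}|u|^2\rd x .
\]
\end{cor}

\begin{proof}
Let $R=h^{d-1/4}$. Take Lipschitz functions with $\chi_0^2+\chi_1^2=1$, such that
$\chi_0=1$ on $[0,\frac12]$ and $\chi_0=0$ on $[1,\infty)$, and set
$u_j=\chi_j(\rho/R)u$. Expanding the squares, then applying \eqref{eq:compare} to
$u_0$ and \eqref{eq:tail} to $u_1$, we obtain
\begin{align*}
  q_\eta(u)&\ge q_\eta(u_0)+q_\eta(u_1)-CR^{-2}\|u\|^2\\
  &\ge(\Lambda_1^{\bB}-C\eta R^4)\|u_0\|^2+K^{-1}(R/2)^{2/3}\|u_1\|^2
  -CR^{-2}\|u\|^2 .
\end{align*}
For small $h$, the total weight of $|u|^2$ is at least
$\Lambda_1^{\bB}-C\eta R^4-CR^{-2}$ on $\{\rho\le R\}$, and at least $cR^{2/3}$ on
$\{\rho>R\}$. It remains to multiply by $h^{3/2}$.
\end{proof}

\subsection{Sign of the coefficients}
We have $\Lambda_1^{\bB}>0$, because $q_0(v)=0$ forces $|v|$ to be constant on each
plane. The higher coefficients have no sign in general.

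\begin{rem}
In \cite[Theorem 3.6]{DMR} the coefficients are printed as elements of $\R^+$, and
this should be read as $\R$. To see it, take a single crossing, a normalized ground
state $\Psi$ of $\cL_0$, and
$\mathbf j=\operatorname{Re}\big(\overline\Psi(-i\nabla+\bA_0)\Psi\big)$. By
scaling, $\|(-i\nabla+s\bA_0)\Psi\|^2\ge s^{1/2}\Lambda_1^{\bB}$ for $s>0$, with
equality at $s=1$. Hence $\int\bA_0\cdot\mathbf j=\Lambda_1^{\bB}/4$, so
$\mathbf j\ne0$. The Fourier transform of $\mathbf j$ is entire and tends to $0$ at
infinity on $\R^2$, so it is not a polynomial. Thus $\int\bA_m\cdot\mathbf j<0$ for
some $m\ge1$ and some homogeneous polynomial field $\bA_m$ of degree $3+m$. For
$\bA=\bA_0+\bA_m$ on a small disc, the trial function $\chi_\eta\Psi$ gives
\[
  \mu_1(\eta)\le\Lambda_1^{\bB}+2\eta^m\int\bA_m\cdot\mathbf j+\cO(\eta^{2m}),
\]
so one of the coefficients $\Lambda^{\bB}_{1,1},\dots,\Lambda^{\bB}_{1,m}$ is
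negative.
\end{rem}

\begin{thebibliography}{99}

\bibitem{Ag} S.~Agmon, \emph{Lectures on exponential decay of solutions of
second-order elliptic equations}, Mathematical Notes 29, Princeton University
Press, 1982.

\bibitem{Bl} C.~Bloch, Sur la th\'eorie des perturbations des \'etats li\'es,
\emph{Nuclear Phys.} 6 (1958), 329--347.

\bibitem{DMR} M.~Dauge, J.-P.~Miqueu, N.~Raymond, On the semiclassical Laplacian
with magnetic field having self-intersecting zero set, \emph{J. Spectr. Theory} 10
(2020). Statements are quoted from arXiv:1807.09028 (July 2018).

\bibitem{HM88} B.~Helffer, A.~Mohamed, Caract\'erisation du spectre essentiel de
l'op\'erateur de Schr\"odinger avec un champ magn\'etique, \emph{Ann. Inst. Fourier}
38 (1988), 95--112.

\bibitem{HM96} B.~Helffer, A.~Mohamed, Semiclassical analysis for the ground state
energy of a Schr\"odinger operator with magnetic wells, \emph{J. Funct. Anal.} 138
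(1996), 40--81.

\bibitem{HS} B.~Helffer, J.~Sj\"ostrand, Multiple wells in the semi-classical
limit~I, \emph{Comm. Partial Differential Equations} 9 (1984), 337--408.

\bibitem{Ka} T.~Kato, \emph{Perturbation theory for linear operators}, second
edition, Springer, 1976.

\bibitem{MS} G.~Marinescu, N.~Savale, Bochner Laplacian and Bergman kernel
expansion of semipositive line bundles on a Riemann surface, arXiv:1811.00992.

\bibitem{Mi} J.-P.~Miqueu, Eigenstates of the Neumann magnetic Laplacian with
vanishing magnetic field, \emph{Ann. Henri Poincar\'e} 19 (2018).

\bibitem{Mo} R.~Montgomery, Hearing the zero locus of a magnetic field,
\emph{Comm. Math. Phys.} 168 (1995), 651--675.

\bibitem{NVS} H.-M.~Nguyen, J.~Van Schaftingen, Characterization of the traces on
the boundary of functions in magnetic Sobolev spaces, arXiv:1905.01188.

\bibitem{PK} X.-B.~Pan, K.-H.~Kwek, Schr\"odinger operators with non-degenerately
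vanishing magnetic fields in bounded domains, \emph{Trans. Amer. Math. Soc.} 354
(2002), 4201--4227.

\bibitem{Sh} Z.~Shen, The magnetic Laplacian with a higher-order vanishing magnetic
field in a bounded domain, arXiv:2505.03690.

\bibitem{Si} B.~Simon, Semiclassical analysis of low lying eigenvalues~I,
\emph{Ann. Inst. H. Poincar\'e Sect.~A} 38 (1983), 295--308.

\end{thebibliography}

\end{document}
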